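\documentclass[11pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=1in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{assumption}[theorem]{Assumption}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\def\R{\mathbb{R}}
\def\Z{\mathbb{Z}}
\def\E{\mathbb{E}}
\def\P{\mathbb{P}}
\def\Lc{\mathcal{L}}
\def\Fc{\mathcal{F}}
\def\1{\mathbf{1}}
\def\eps{\varepsilon}

\title{A counterexample to Lions' conjecture on Bellman's equation in the sense of measures}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The value function of a controlled diffusion is a distributional subsolution of the linear equation attached to each constant control. Each such control therefore defines a nonnegative measure, and P.-L. Lions conjectured that the infimum of these measures vanishes. We disprove the conjecture in dimension three, with a scalar control in the drift and bounded data of any prescribed finite smoothness. The equation fails on a set of positive Lebesgue measure. Following the first order verification argument of Bouchard, Tan and Wang (2023), we also show that the conjecture holds for drift control if the control acts in the directions of the noise, or if the value function is Lipschitz.
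\end{abstract}

\section{Introduction}

Dynamic programming relates the value function
\begin{equation}\label{eq:V}
V(x):=\inf_\alpha \E\Big[\int_0^\infty e^{-\lambda t}f(X_t,\alpha_t)dt\Big],
\quad dX_t=b(X_t,\alpha_t)dt+\sigma(X_t,\alpha_t)dW_t,\quad X_0=x,
\end{equation}
to the operators $\Lc^a:=\frac12{\rm tr}(\sigma\sigma^\top(\cdot,a)D^2)+b(\cdot,a)\cdot D$, where $a$ ranges over the control set $A$. However degenerate the noise is, each distribution
$$
\nu^a:=\Lc^aV-\lambda V+f(\cdot,a)
$$
is nonnegative, and hence is a Radon measure. There is thus a largest measure $\bigwedge_a\nu^a$ lying below all of them, and Bellman's equation has a meaning without any differentiability of $V$:
\begin{equation}\label{eq:conj}
\bigwedge_{a\in A}\nu^a=0 .
\end{equation}
The conjecture that \eqref{eq:conj} holds goes back to Lions in 1983. We follow here the account in the introduction of Qiu \cite{Qiu}.

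Equation \eqref{eq:conj} is classical when the data are $C^{1,1}$ in $x$ and $\lambda$ is large. In that case $V$ is semiconcave and the $\nu^a$ are bounded functions, see Krylov \cite{Krylov} and Lions \cite{Lions81}. Semiconcavity also underlies the distributional solutions of Cardaliaguet, Seeger and Souganidis \cite{CSS}. For general $\lambda>0$, the function $V$ is only H\"older continuous, and it is characterized as a viscosity solution \cite{Lions83}. According to \cite{Qiu}, the only result on the conjecture itself is that of Coron and Lions \cite{CoronLions}, in dimension one. The same idea motivates the weak solutions of stochastic Bellman equations in \cite{Qiu}. See \cite{Qiu26} for the viscosity theory of these equations.

Our positive results draw on the verification argument of Bouchard, Tan and Wang \cite{BTW}, which builds on Gozzi and Russo \cite{GR}. They identify the martingale part of the value process from first order information, and compare the result with its Doob--Meyer decomposition. The increasing process of any control is then the sum of an explicit first order term and a remainder that is common to all controls. They show that this remainder vanishes, under two hypotheses: the value function is $C^1$, and the control acts in the directions of the noise.

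The measure $\bigwedge_a\nu^a$ is the analytic counterpart of this common remainder. We first show that, if $\sigma$ is not controlled, either hypothesis alone implies \eqref{eq:conj}, and that $C^1$ can be replaced by Lipschitz.

Our main result is that the remainder can survive when both hypotheses are dropped. For every $r\ge2$, we construct $b_0,b_1,\sigma,f$ of class $C^r_b$ on $\R^3$ such that the problem with $b=b_0+ab_1$, $A=[-1,1]$ and $\lambda=1$ satisfies
$$
\nu^a\ \ge\ \1_E\,dx\quad\mbox{for all }a\in A,\qquad\mbox{where } |E|>0 .
$$
The conjecture is therefore false. The first order term vanishes wherever the control has no effect. We take time as a state variable and let the control act only during a dense family of short time windows. We then arrange for the value to increase with time on the complement of these windows.

Section \ref{sec:pos} gives the framework and the positive results. The counterexample is in Section \ref{sec:neg}.

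\section{Bellman's equation under first order conditions}\label{sec:pos}

\subsection{Preliminaries}

We write $C^r_b$ for the functions whose derivatives of order $0,\dots,r$ are bounded and continuous. Controls are progressively measurable $A$-valued processes, and $X^{x,\alpha}$ is the $\R^d$-valued state process in \eqref{eq:V}. The following conditions are in force throughout.

\begin{assumption}\label{ass}
The set $A$ is a compact metric space and $\lambda>0$. The maps $b,\sigma,f$ are bounded and uniformly continuous on $\R^d\times A$. The maps $b(\cdot,a)$ and $\sigma(\cdot,a)$ are bounded in $C^2_b$, uniformly in $a$.
\end{assumption}

We use the following standard facts, see e.g. \cite{ENJ,Krylov,Lions83}. The function $V$ is bounded and continuous, and it is the same in the strong and weak formulations. In both formulations, the process
$$
U^\alpha_t:=e^{-\lambda t}V(X_t)+\int_0^te^{-\lambda s}f(X_s,\alpha_s)ds
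$$
is a submartingale for every control $\alpha$, and $\inf_\alpha\E[U^\alpha_h-U_0^\alpha]=0$ for every $h>0$ and every initial law. We denote by $T^\alpha_hV(x)$ the expectation of $U^\alpha_h$ when $X_0=x$. For a constant control $a$, we set
$$
P^a_hv(x):=\E[v(X^{x,a}_h)],\qquad \Delta^a_h:=\frac{T^a_hV-V}{h}\ \ge\ 0 .
$$
Finally, $\rho$ is the probability density proportional to $\exp(-\sqrt{1+|x|^2})$.

\begin{lemma}\label{lem:basic}
Let $a\in A$.

\noindent{\rm (i)} For $v\in L^1(\rho)$, one has $\|P^a_hv\|_{L^1(\rho)}\le e^{Ch}\|v\|_{L^1(\rho)}$, and
$$
\int\E\big|v(X^{x,a}_h)-v(x)\big|\rho(x)dx\longrightarrow0\quad\mbox{as }h\to0 .
$$
{\rm (ii)} The family $(\Delta^a_h)_{h\le1}$ is bounded in $L^1(\rho)$, and converges to $\nu^a$ in the sense of distributions as $h\to0$. In particular, $\nu^a\ge0$.
\end{lemma}

\begin{proof}
Let $\varphi\in C_c^\infty$ or $\varphi=\rho$. For $v\in C^2_b$, Kolmogorov's backward equation gives
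\begin{equation}\label{eq:kolm}
\int(P^a_hv-v)\varphi\,dx=\int_0^h\!\!\int P^a_sv\,(\Lc^a)^*\varphi\,dx\,ds .
\end{equation}
This extends to bounded continuous $v$ by approximation. Since $|(\Lc^a)^*\rho|\le C\rho$, taking $v=V$ proves (ii). Gronwall's lemma gives the bound in (i) for bounded continuous $v\ge0$. This is an inequality between two finite measures, so it holds for all Borel $v\ge0$. The limit in (i) is clear for bounded continuous $v$, and follows in general by density.
\end{proof}

\subsection{Main result}

\begin{theorem}\label{thm:pos}
Assume that $\sigma$ does not depend on $a$, and that one of the following holds.

\noindent{\rm (a)} $b(x,a)=b_0(x)+\sigma(x)\theta(x,a)$, with $b_0\in C^2_b$ and $\theta$ bounded and continuous.

\noindent{\rm (b)} $V$ is Lipschitz.

\noindent Then
\begin{equation}\label{eq:gap}
\nu^a=\Gamma^a\,dx,\qquad \Gamma^a(x):=H(x,a)-\min_{a'\in A}H(x,a'),
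\end{equation}
where $H=\theta\cdot\zeta+f$ for some Borel function $\zeta$ of $x$ in case {\rm(a)}, and $H=b\cdot DV+f$ in case {\rm(b)}. In particular, \eqref{eq:conj} holds.
\end{theorem}

\begin{remark}
Case (a) is known in substance from the theory of backward SDEs, see Barles and Lesigne \cite{BL}. The proof below is the argument of \cite[Section 3]{BTW}, with a bracket in place of the gradient. In case (b) there is no change of measure, and we compare two controls directly at first order. These two cases show what a counterexample has to avoid.
\end{remark}

\begin{proof}[Proof of Theorem \ref{thm:pos}]
Since $H$ is continuous in $a$, the infimum of the $\Gamma^a$ over a countable dense subset of $A$ is zero. It is therefore enough to prove \eqref{eq:gap}.

\medskip\noindent(a) Let $dX=b_0(X)dt+\sigma(X)dW$ on $[0,1]$, with $X_0$ of law $\rho$, in the filtration generated by $(X_0,W)$. For a control $\alpha$, let $\P^\alpha$ be the measure under which $W-\int\theta(X,\alpha)dt$ is a Brownian motion. Let $K^\alpha$ be the increasing part of the $\P^\alpha$-submartingale $U^\alpha$, so that $\inf_\alpha\E^\alpha[K^\alpha_1]=0$.

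The measures are equivalent, so $V(X)$ is a continuous $\P$-semimartingale. Write $dV(X)=dB+Q\cdot dW$, with $B$ of finite variation. Uniqueness of the decomposition under $\P^\alpha$ gives
$$
e^{\lambda t}dK^\alpha_t=dB_t+\big(\theta(X_t,\alpha_t)\cdot Q_t+f(X_t,\alpha_t)-\lambda V(X_t)\big)dt .
$$
Let $\hat\alpha_t$ be a measurable minimizer of $\theta(X_t,\cdot)\cdot Q_t+f(X_t,\cdot)$. Then $0\le K^{\hat\alpha}\le K^\alpha$ for every $\alpha$. By the Cauchy--Schwarz inequality and the boundedness of $\theta$,
$$
\E\big[(K_1^{\hat\alpha})^{1/2}\big]^2\le\E^\alpha[K^\alpha_1]\;\E\big[(d\P^\alpha/d\P)^{-1}\big]\le C\,\E^\alpha[K^\alpha_1].
$$
Hence $K^{\hat\alpha}=0$. It follows that $|dB|\le C(1+|Q|)dt$, and It\^o's formula for the bounded process $V(X)^2$ shows that $Q\in L^2(dt\otimes\P)$.

Let $\zeta_h(x):=h^{-1}\E[(V(X_h)-V(x))W_h\,|\,X_0=x]$. By the Markov property,
$$
\zeta_h(X_t)=\frac1h\E\big[(V(X_{t+h})-V(X_t))(W_{t+h}-W_t)\,\big|\,\Fc_t\big]\longrightarrow Q_t\quad\mbox{in }L^2([0,\tfrac12]\times\Omega).
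$$
Thus $(\zeta_h)$ is Cauchy in the $L^2$ space of the occupation measure of $X$ on $[0,\frac12]$, and its limit $\zeta$ satisfies $Q=\zeta(X)$ there. For a constant control, we obtain $dK^a_t=e^{-\lambda t}\Gamma^a(X_t)dt$. Therefore
$$
\Delta^a_h=\frac1h\int_0^he^{-\lambda t}P^a_t\Gamma^a\,dt\quad\mbox{a.e., for }h\le\tfrac12 .
$$
Bounding $\Gamma^a$ from below by $\Gamma^a\wedge n$ and using Lemma \ref{lem:basic}, we see that $\Gamma^a\in L^1(\rho)$. The same lemma then gives $\Delta^a_h\to\Gamma^a$ in $L^1(\rho)$, which proves \eqref{eq:gap}.

\medskip\noindent(b) As $\sigma$ is not controlled, $\|X^{x,\alpha}_s-X^{x,a}_s\|_{L^2}\le Cs$ for $s\le1$. Hence, uniformly in $(x,\alpha)$,
$$
\big\|X^{x,\alpha}_h-X^{x,a}_h-h\xi\big\|_{L^2}\le Ch^{3/2},
\qquad \xi:=\frac1h\int_0^h\big(b(x,\alpha_s)-b(x,a)\big)ds .
$$
Let $L:=2\|b\|_\infty$ and
$$
\omega_h(y):=\sup_{|e|\le L}h^{-1}\big|V(y+he)-V(y)-hDV(y)\cdot e\big| .
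$$
These functions are uniformly bounded, and tend to zero a.e. by Rademacher's theorem. We have $\Delta^a_h=\sup_\alpha h^{-1}(T^a_hV-T^\alpha_hV)$. Expanding $V$ at $X^{x,a}_h$ gives
$$
|\Delta^a_h(x)-\Gamma^a(x)|\le P^a_h\omega_h(x)+L\,\E\big|DV(X^{x,a}_h)-DV(x)\big|+o(1),
$$
where $o(1)$ is uniform in $x$. By Lemma \ref{lem:basic}, the right-hand side tends to zero in $L^1(\rho)$, and \eqref{eq:gap} follows.
\end{proof}

\section{A counterexample in a class of drift control problems}\label{sec:neg}

We now take $d=3$, $A=[-1,1]$, $\lambda=1$ and a scalar Brownian motion. The state is $x=(t,y,z)$. Its first coordinate grows at unit speed and serves as time. The other two follow
\begin{equation}\label{eq:dyn}
dY_t=\beta(t)\alpha_t\,dt+\varsigma(t,Y_t)\,dW_t,\qquad dZ_t=\gamma(t,Y_t,Z_t)\,dt .
\end{equation}
The running cost does not depend on the control. We write it as $f=e^tc$, so that
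$$
V(t,y,z)=e^tu(t,y,z),\qquad u(t,y,z):=\inf_\alpha\E\Big[\int_t^\infty c(s,Y_s,Z_s)ds\Big],
$$
where $(Y_t,Z_t)=(y,z)$.

\subsection{Main result}

\begin{theorem}\label{thm:neg}
Let $r\ge2$ be an integer and $\epsilon\in(0,1)$. There exist $\beta,\varsigma,\gamma,f$ in $C^r_b$, and a Borel set $E\subset[0,1]^3$ with $|E|\ge1-\epsilon$, such that
$$
\nu^a\ge\1_E\,dx\qquad\mbox{for all }a\in[-1,1].
$$
In particular, \eqref{eq:conj} fails.
\end{theorem}

\begin{remark}
(i) Here $\nu^a=\nu^0+a\beta\partial_yV$. Thus $\beta\partial_yV$ is a measure, and $\bigwedge_a\nu^a=\nu^0-|\beta\partial_yV|$. The function $V$ is the bounded viscosity solution of
$$
\Lc^0V-V+f=|\beta\,\partial_yV| .
$$
Both sides are Radon measures, but even their absolutely continuous parts differ.

\noindent(ii) A linear time change and the addition of idle coordinates give counterexamples for every $\lambda>0$ and every $d\ge3$.

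\noindent(iii) We do not decide whether \eqref{eq:conj} holds for $d=2$, for data in $C^\infty_b$, or for Lipschitz value functions with a controlled diffusion coefficient.
\end{remark}

The construction works as follows. Each time window is followed by a period, which contains smaller windows. In a window, the controller can earn a reward by moving $Y$ to a thin set. The reward is proportional to the time in the next period that lies outside all windows. Taking it prevents the controller from earning anything during that period. The best total reward is then proportional to the remaining time outside the windows.

Rewards are recorded as small increments of $Z$, with one scale for each size of window. A full increment leaves the records at finer scales unchanged. A fractional increment could alter them, and the noise, together with a small penalty, makes this unprofitable. After time $1$, an expanding map converts the records into running costs, in the manner of a Weierstrass series.

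\subsection{Construction of the data}

Let $p:=r+2$, and let $N$ be a large power of $2$. Set $N_0:=1$ and, for $k\ge1$,
$$
N_k:=N^{2^{k-1}},\qquad B_k:=N_k/N_{k-1},\qquad \eta_k:=2^{-k}/N,
$$
$$
h_k:=N_k^{-2},\qquad \ell_k:=h_k^{p},\qquad \delta_k:=\ell_k/N_k,\qquad v_k:=\delta_k^{p},\qquad \eps_k:=v_k^{2p}.
$$
Then $\eps_k=N_k^{-\bar p}$, with $\bar p:=2p^2(2p+1)$. For large $N$, we have
\begin{equation}\label{eq:scales}
\sum_{j>k}2N_j\ell_j\le\delta_k\quad\mbox{for all }k\ge1,\qquad \sum_{j\ge1}N_j\eps_j\le1,\qquad\sum_{j\ge1}N_j^3v_j<\infty .
\end{equation}
We fix a smooth function $\phi\ge0$ with support in $(0,1)$ and integral $1$.

\paragraph{Windows and periods.}
All intervals in this paragraph are closed on the left and open on the right. The only period of level $0$ is $[0,1)$. We cut each period of level $k-1$ into $B_k$ blocks of equal length. Each block consists of a \emph{window} $w$ of length $3h_k$, followed by a \emph{period} $J_w$. Both are said to be of level $k(w)=k$. There are $N_k$ windows of level $k$.

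Let $E_0$ be the set of times in $[0,1)$ that lie in no window, and let
$$
R(t):=|E_0\cap[t,1]|\,/\,|E_0| .
$$
All periods of a given level are subdivided in the same way. Therefore
\begin{equation}\label{eq:share}
|E_0|=1-3\sum_{k\ge1}N_k^{-1},\qquad |E_0\cap J_w|=|E_0|/N_{k(w)} .
\end{equation}
A window $w=[t_w,t_w+3h_k)$ has three consecutive phases of length $h_k$. The function $\phi_{w,i}(t):=h_k^{-1}\phi((t-t_w)/h_k-i+1)$ is supported in the $i$-th phase and has integral $1$.

\paragraph{The data before time $1$.}
Let
$$
\Lambda_k:=\{y\in\ell_k\Z:\ {\rm dist}(y,\ell_j\Z)\ge8\delta_j\ \mbox{for all }1\le j<k\},\qquad D_k(y):={\rm dist}(y,\Lambda_k).
$$
We choose smooth $[0,1]$-valued functions $\chi_k,s_k,\pi_k$ of $y$ such that
$$
\begin{array}{ll}
\chi_k=1\ \mbox{ if } D_k\le3\delta_k, & \chi_k=0\ \mbox{ if } D_k\ge3\delta_k+v_k^2,\\[2pt]
s_k=1\ \mbox{ if } |D_k-3\delta_k|\le\delta_k/2,\qquad & s_k=0\ \mbox{ if } |D_k-3\delta_k|\ge\delta_k,\\[2pt]
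\pi_k=1\ \mbox{ if } |D_k-3\delta_k|\le\delta_k, & \pi_k=0\ \mbox{ if } |D_k-3\delta_k|\ge2\delta_k .
\end{array}
$$
Using rescaled cutoff functions, we can ensure that $\|\chi_k\|_{C^r}\le Cv_k^{-2r}$ and $\|s_k\|_{C^r}+\|\pi_k\|_{C^r}\le C\delta_k^{-r}$. All three functions vanish where $D_k\ge5\delta_k$. On a window $w$ of level $k$, we set
\begin{equation}\label{eq:data}
\beta:=\ell_k\phi_{w,1},\quad
\varsigma:=v_k\frac{\phi_{w,2}}{\|\phi_{w,2}\|_{L^2}}s_k(y),\quad
\gamma:=\eps_k\phi_{w,3}\chi_k(y),\quad
c:=N_k^2v_k\phi_{w,3}\pi_k(y).
\end{equation}
At all other times $t\le1$, these four functions are zero.

Up to a constant, the $C^r$ norms of their level $k$ parts are at most
$$
\ell_kh_k^{-1-r},\qquad v_kh_k^{-1/2}\delta_k^{-r},\qquad \eps_kh_k^{-1}v_k^{-2r},\qquad N_k^2v_kh_k^{-1}\delta_k^{-r}.
$$
Each of these numbers is at most $h_k$. The sums over the levels therefore converge in $C^r_b$.

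\paragraph{The function that reads the rewards.}
Set $q_0:=0$ and
$$
q_k:=\frac1{N_k\eps_k},\qquad M_k:=\frac{\eta_k}{B_k\eps_k},\qquad k\ge1 .
$$
Both sequences increase. Each $M_k$ is a power of $2$, and $N_k^{\bar p-3}\le M_k\le N_k^{\bar p}$. Consequently,
\begin{equation}\label{eq:int}
M_j\eps_k\in\Z\qquad\mbox{for all }j>k .
\end{equation}
Let $S_k$ be the smooth $1$-periodic function with $S_k(0)=0$ and
$$
S_k'(\xi)=1-\eta_k^{-1}\phi\big((\xi-1+\eta_k)/\eta_k\big),\qquad\xi\in[0,1].
$$
Then $|S_k|\le1$, $S_k'\le1$, and $S_k'=1$ on $[0,1-\eta_k]$. We define
\begin{equation}\label{eq:g}
g:=\sum_{k\ge1}g_k,\qquad g_k(z):=-\frac{q_k-q_{k-1}}{M_k}\,S_k(M_kz).
\end{equation}
Since $\|g_k\|_\infty\le q_k/M_k=2^kN/N_{k-1}$, the function $g$ is continuous and $1$-periodic, and $|g|\le3N$ for large $N$.

By \eqref{eq:int}, adding $\eps_k$ to $z$ does not change $g_j(z)$ for $j>k$. Moreover, $(g_1+\dots+g_k)'\ge-q_k$. Hence
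\begin{equation}\label{eq:step}
g(z+\eps_k)\ge g(z)-1/N_k,\qquad z\in\R .
\end{equation}
Equality holds if $S_j'(M_j\,\cdot)=1$ on $[z,z+\eps_k]$ for all $j\le k$.

\paragraph{The data after time $1$.}
Let $\kappa\ge e^{16\bar p}$ be a power of $2$. Set $j_k:=\lfloor\log M_k/\log\kappa\rfloor$ and $G_k(z):=g_k(\kappa^{-j_k}z)$. The number $M_k\kappa^{-j_k}$ is an integer smaller than $\kappa$. Thus $G_k$ is $1$-periodic, and
$$
\|G_k\|_{C^r}\le C\kappa^r\eta_k^{-r-1}/N_{k-1},\qquad e^{4j_k}\le N_k^{1/4}.
$$
As $N_{k-1}=N_k^{1/2}$ for $k\ge2$, it follows that
\begin{equation}\label{eq:K}
K:=\sum_{k\ge1}e^{4j_k}\|G_k\|_{C^r}<\infty .
\end{equation}
We choose four more functions in $C^\infty_b(\R)$.
\begin{itemize}
\item $\chi_*$ is $1$-periodic, and is equal to each integer of $[-\kappa,\kappa]$ on some open interval.
\item $\pi_*\ge0$ is $1$-periodic, vanishes at the midpoints of these intervals, and equals $1$ wherever $\chi_*\notin\Z$.
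\item $\pi^*\ge0$ vanishes on $[-1,1]$ and equals $1$ outside $(-2,2)$.
\item $\vartheta(z)=z\log\kappa$ for $|z|\le2\kappa$.
\end{itemize}
For $j\ge0$, we call $[4j+1,4j+5]$ the $j$-th cycle, and write $\psi_{j,i}(t):=\phi(t-4j-i)$, $i=1,\dots,4$. On this cycle, we set
\begin{align*}
\beta&:=\psi_{j,1},\qquad \varsigma:=0,\qquad \gamma:=\psi_{j,2}\,\chi_*(y)+\psi_{j,4}\,\vartheta(z),\\
c&:=\psi_{j,1}\sum_{k:\,j_k=j}G_k(z)+2Ke^{-4j}\psi_{j,3}\big(\pi_*(y)+\pi^*(z)\big).
\end{align*}
In view of \eqref{eq:K}, the functions $\beta,\varsigma,\gamma$ and $f=e^tc$ all belong to $C^r_b$. In particular, Assumption \ref{ass} holds.

\paragraph{The set $E$.}
We take $E:=E_0\times E_1\times E_2$, where
\begin{align*}
E_1&:=\{y\in[0,1]:\ {\rm dist}(y,\ell_k\Z)\ge10\delta_k\ \mbox{for all }k\ge1\},\\
E_2&:=\{z\in[0,1]:\ M_kz\in\Z+[0,1-3\eta_k]\ \mbox{for all }k\ge1\}.
\end{align*}
Then $|E_1|\ge1-20\sum_kN_k^{-1}$ and $|E_2|\ge1-3/N$. Together with \eqref{eq:share}, this gives $|E|\ge1-\epsilon$ for large $N$.

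\subsection{Proof of the main result}

\begin{proof}[Proof of Theorem \ref{thm:neg}]
Lemma \ref{lem:value} below shows that
\begin{equation}\label{eq:value}
u(t,y,z)=g(z)-R(t),\qquad(t,y,z)\in E .
\end{equation}
(i) We first consider the control $a=0$. If $(t,y,z)\in E$, then $D_k(y)\ge10\delta_k$ for all $k$. The pair $(Y,Z)$ therefore stays at $(y,z)$ until time $1$, at no cost. If also $t+h\in E_0$, then \eqref{eq:value} gives
$$
\Delta^0_h(t,y,z)=e^t\,\frac{R(t)-R(t+h)}h\ge\frac{|E_0\cap[t,t+h]|}h .
$$
Since $\Delta^0_h\ge0$ everywhere, we obtain
$$
\Delta^0_h(t,y,z)\ge\1_E(t,y,z)\,\1_{E_0}(t+h)\,\frac{|E_0\cap[t,t+h]|}{h}\qquad\mbox{on }\R^3 .
$$
The right-hand side converges to $\1_E$ in $L^1$ as $h\to0$. By Lemma \ref{lem:basic}(ii), $\nu^0\ge\1_E\,dx$.

\medskip\noindent(ii) The other measures differ from $\nu^0$ by the first order term $a\beta\partial_yV$. For $\varphi\in C^\infty_c(\R^2)$ and a bounded Borel set $I\subset\R$, we thus have
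$$
\int_{I\times\R^2}\varphi(y,z)\,d(\nu^a-\nu^0)=-a\int_I\beta(t)\int_{\R^2}V(t,y,z)\,\partial_y\varphi(y,z)\,dy\,dz\,dt .
$$
Indeed, both sides are Radon measures in $I$, and they agree on smooth test functions. As $\beta=0$ on $E_0$, the measures $\nu^a$ and $\nu^0$ coincide on $E_0\times\R^2$. Hence $\nu^a\ge\1_E\,dx$ for every $a$.
\end{proof}

The proof of \eqref{eq:value} relies on two lemmas. The first one shows that the part of the problem after time $1$ acts as the terminal cost $g$.

\begin{lemma}\label{lem:tail}
For every control, $\int_1^\infty c(s,Y_s,Z_s)ds\ge g(Z_1)$. If $|Z_1|\le\kappa$, the control can be chosen after time $1$ so that equality holds.
\end{lemma}

\begin{proof}
A cycle has four steps of unit length. In the first, $Y$ is moved by any amount in $[-1,1]$, and the terms $G_k(Z)$ with $j_k=j$ are paid. In the second, $\chi_*(Y)$ is added to $Z$. In the third, a nonnegative penalty is paid. In the fourth, $Z$ is multiplied by $\kappa$, provided that $|Z|\le2$.

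Call a cycle regular if $\chi_*(Y)\in\Z$ and $|Z|\le2$ during its third step. If all cycles before the $j$-th are regular, then $Z\in\kappa^jZ_1+\Z$ at the start of the $j$-th cycle. The payment in its first step is then $\sum_{k:j_k=j}g_k(Z_1)$. So the total cost is at least $g(Z_1)$ if all cycles are regular.

If the $j$-th cycle is the first irregular one, its penalty is at least
$$
2Ke^{-4j}\ge2\sum_{k:\,j_k>j}\|G_k\|_\infty .
$$
This covers any saving on the later payments, and the inequality again holds.

Finally, suppose that $|Z|\le\kappa$ at the start of a cycle. One can move $Y$ to a zero of $\pi_*$ at which $Z+\chi_*(Y)\in[-1,1]$. The cycle is then regular, has no penalty, and ends with $|Z|\le\kappa$. Repeating this choice gives equality.
\end{proof}

For a window $w$ of level $k$ after the initial time, let $\xi_w\in[0,1]$ be the value of $\chi_k(Y)$ during the third phase. Note that $Y$ is constant in this phase, and that $Z$ increases by $\eps_k\xi_w$. Let $O_w$ be the event that $|D_k(Y)-3\delta_k|<\delta_k$ at the start of the second phase.

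\begin{lemma}\label{lem:window}
Under any control, $Y$ stays within distance $2\ell_k$ of $Y_{t_w}$ during $w$, and the cost paid in $w$ is at least $N_k^2v_k\1_{O_w}$. Moreover, for a universal constant $C_0$,
$$
\P[0<\xi_w<1]\le C_0\,v_k\,\P[O_w].
$$
\end{lemma}

\begin{proof}
The first phase moves $Y$ by at most $\ell_k$. Outside $O_w$, the second phase does not move $Y$, and $\xi_w\in\{0,1\}$. On $O_w$, the second phase starts in a component of $\{|D_k-3\delta_k|<\delta_k\}$. This is an interval of length $2\delta_k$, at whose endpoints $s_k$ vanishes. By pathwise uniqueness, $Y$ stays in its closure, where $\pi_k=1$. This proves the first two claims.

We now condition on the past at the start of the second phase, on the event $O_w$. After a deterministic time change, $\tilde Y:=Y/v_k$ solves $d\tilde Y=\tilde s(\tilde Y)d\tilde W$ on $[0,1]$, where $\tilde s:=s_k(v_k\,\cdot)$ and $\tilde W$ is a Brownian motion. The event $0<\xi_w<1$ requires $\tilde Y_1$ to lie in a given open interval $\Theta$ of length $v_k$. Since $v_k^2+2v_k\le\delta_k/2$, we have $\tilde s=1$ within distance $2$ of $\Theta$.

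Let $F(\tau,y):=\P[y+\tilde W_{1-\tau}\in\Theta]$. Let $\varphi$ be a $[0,1]$-valued cutoff function with universally bounded $C^2$ norm, equal to $1$ within distance $1$ of $\Theta$ and to $0$ beyond distance $2$. Then
$$
\big(\partial_\tau+\tfrac12\tilde s^2\partial_{yy}\big)(\varphi F)=\tfrac12\varphi''F+\varphi'\partial_yF .
$$
The heat kernel and its space derivative are uniformly bounded at distance at least $1$ from the origin. The right-hand side is therefore bounded by $Cv_k$, and so is $F(0,\cdot)$. It\^o's formula gives $\E[(\varphi F)(\tau,\tilde Y_\tau)]\le C_0v_k$ for $\tau<1$. We conclude by Fatou's lemma as $\tau\to1$.
\end{proof}

\begin{lemma}\label{lem:value}
If $N$ is large enough, then \eqref{eq:value} holds.
\end{lemma}

\begin{proof}
Fix $(t,y,z)\in E$. Since $t\in E_0$, each window lies entirely before or entirely after $t$. Sums over $w$ below run over the windows after $t$.

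Before time $1$, the increments of $Y$ are the sums of its increments in the windows. For the stochastic integral, the sum converges in $L^2$, and also absolutely by Lemma \ref{lem:window}. A period of level $k$ contains only windows of higher level. By \eqref{eq:scales}, we deduce that
\begin{equation}\label{eq:slow}
\mbox{within a period of level $k\ge1$, $Y$ stays within distance $\delta_k$ of its first position.}
\end{equation}

\noindent(i) \emph{Lower bound.} Fix any control. Suppose that $\xi_w>0$ for a window $w$ of level $k$. Then ${\rm dist}(Y,\ell_k\Z)\le4\delta_k$ at the start of $J_w$. By \eqref{eq:slow}, this distance stays below $5\delta_k$ on $J_w$. For $j>k$, the definition of $\Lambda_j$ then gives $D_j(Y)\ge3\delta_k\ge5\delta_j$ on $J_w$. Hence $\xi_{w'}=0$ for every window $w'\subset J_w$.

Two periods are either nested or disjoint. The periods $J_w$ with $\xi_w>0$ are therefore disjoint subsets of $[t,1]$, and \eqref{eq:share} yields
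\begin{equation}\label{eq:budget}
\sum_{w:\,\xi_w>0}\frac1{N_{k(w)}}\le R(t).
\end{equation}
We have $Z_1=z+\sum_w\eps_{k(w)}\xi_w$. If all $\xi_w$ belong to $\{0,1\}$, then \eqref{eq:step}, \eqref{eq:budget} and the continuity of $g$ give $g(Z_1)\ge g(z)-R(t)$. In any case, $g(Z_1)\ge g(z)-6N$. By Lemmas \ref{lem:tail} and \ref{lem:window}, it follows that, almost surely,
$$
\int_t^\infty c(s,Y_s,Z_s)ds\ge g(z)-R(t)+\sum_w\Big(N_{k(w)}^2v_{k(w)}\1_{O_w}-6N\,\1_{\{0<\xi_w<1\}}\Big).
$$
The series converges absolutely in $L^1$, by \eqref{eq:scales} and Lemma \ref{lem:window}. By the same lemma, each term has nonnegative expectation once $N\ge6C_0$. Thus $u(t,y,z)\ge g(z)-R(t)$.

\medskip\noindent(ii) \emph{Upper bound.} Let $J^k$ be the period of level $k$ that contains $t$, and let $t_k$ be its right endpoint. Fix $n\ge1$. For $k=n,n-1,\dots,1$, we select the blocks of level $k$ in $J^{k-1}$ that lie to the right of $J^k$. Their number $m_k$ is at most $B_k$. Taken in this order, the selected blocks partition $[t_n,1)$. By \eqref{eq:share},
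\begin{equation}\label{eq:tile}
\sum_{k=1}^n\frac{m_k}{N_k}=R(t_n)\ge R(t)-\frac1{N_n}.
\end{equation}
In the first phase of each selected window, of level $k$ say, we use the constant control that moves $Y$ to a nearest point $y^*$ of $\ell_k\Z$. At all other times before $1$, we use the control $0$. After time $1$, we use the control of Lemma \ref{lem:tail}. This is possible because $Z_1\in[0,2]$ by \eqref{eq:scales}.

We claim that $y^*\in\Lambda_k$. This is clear for $k=1$. For $k\ge2$, the point $y^*$ is reached within $J^{k-1}$, so that $|y^*-y|\le\delta_{k-1}$ by \eqref{eq:slow}. Since $y\in E_1$, we get ${\rm dist}(y^*,\ell_j\Z)\ge9\delta_j$ for $j<k$, as claimed.

It follows that $s_k(y^*)=\pi_k(y^*)=0$ and $\chi_k(y^*)=1$, while $D_j(y^*)\ge8\delta_k$ for $j>k$. So $Y$ stays at $y^*$ until the end of the block. The block costs nothing, and it adds exactly $\eps_k$ to $Z$.

On $[t,t_n]$, only windows of level higher than $n$ occur. They cost at most $\sum_{j>n}N_j^3v_j$, and they move $Z$ by at most $\sum_{j>n}N_j\eps_j$. As $g$ is uniformly continuous, we obtain
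\begin{equation}\label{eq:up}
u(t,y,z)\le g\Big(z+\sum_{k=1}^nm_k\eps_k\Big)+o(1)\qquad\mbox{as }n\to\infty .
\end{equation}
To evaluate the right-hand side, we add the increments to $z$ one at a time, from level $n$ down to level $1$. Let $j\le k$. Up to the last increment of level $k$, the quantity $M_jz$ has increased by at most
$$
M_j\sum_{i\ge k}B_i\eps_i=M_j\sum_{i\ge k}\frac{\eta_i}{M_i}\le2\eta_j .
$$
Since $z\in E_2$, it has stayed in $\Z+[0,1-\eta_j]$, where $S_j'=1$. Equality therefore holds in \eqref{eq:step} at each step, and
$$
g\Big(z+\sum_{k=1}^nm_k\eps_k\Big)=g(z)-\sum_{k=1}^n\frac{m_k}{N_k}.
$$
Combining this with \eqref{eq:tile} and \eqref{eq:up}, and letting $n\to\infty$, gives $u(t,y,z)\le g(z)-R(t)$.
\end{proof}

\begin{example}
The construction also gives a counterexample with finite horizon. Consider \eqref{eq:dyn} on $[0,1]$, with the $C^r_b$ data \eqref{eq:data}, running cost $c$ and terminal cost $g$.

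For $k\ge2$, we have $\|g_k\|_\infty\le2^kNN_k^{-1/2}$ and $\|g_k'\|_\infty\le CN_k^{\bar p+1}$. By interpolation, the series \eqref{eq:g} converges in a H\"older space of small positive exponent. So $g$ is H\"older continuous.

By Lemma \ref{lem:tail}, the value function of this problem equals $u$ for $z\in[0,1]$. Theorem \ref{thm:neg} then shows that, as measures on $(0,1)^3$,
$$
\partial_tu+\tfrac12\varsigma^2\partial_{yy}u+\gamma\,\partial_zu+c-|\beta\,\partial_yu|\ \ge\ e^{-1}\1_E\,dx .
$$
The parabolic form of the conjecture thus fails in two space dimensions for H\"older terminal costs.
\end{example}

\end{document}
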